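# Real time propagators in curved space: the general regulator matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathur proposed that the 2×2 propagator of real time perturbation theory is a first quantised amplitude $\int_0^\infty d\lambda\,e^{-i\lambda H-\epsilon\lambda M}$. Here $H$ contains both signs of the Klein–Gordon operator, and the state enters only through a regulator matrix $M$. He found $M$ for thermal states in flat space and for one expanding Universe. We determine which propagators can be obtained in this way on an arbitrary globally hyperbolic spacetime. They are exactly the matrix Green's functions with non-negative Hermitian part. In particular every Gaussian state is obtained, with no assumption of symmetry, asymptotic behaviour or essential self-adjointness. The regulator is explicit and can be taken to equal the usual one on any given compact region. The integral over $\lambda$ converges absolutely. We also show that non-degenerate regulators acting within the mass shell, the kind used in the earlier examples, miss the squeezed states even in flat space.

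## 1. Introduction.

A sum over particle paths appears to make no reference to a quantum state. Yet it produces a Green's function, and in a spacetime of Lorentzian signature there are many. Which of them can a sum over paths produce?

With the usual damping factor $e^{-\epsilon\lambda}$ on a world line of length $\lambda$, one expects the 'in-out' propagator [1]. This has been proved for stable static spacetimes [2] and for a class of asymptotically Minkowskian ones [3]; see [4] for a recent survey. The prescription leaves no room to choose a state. On de Sitter space it does not give the Bunch–Davies propagator [5]. On some globally hyperbolic spacetimes it is not even defined without further input, because the Klein–Gordon operator $K$ is not essentially self-adjoint [6].

Expectation values require the 2×2 propagator of Schwinger and Keldysh [7]. Mathur [8] proposed to obtain it as the limit $\epsilon\to0^+$ of

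$$D_\epsilon=\int_0^\infty d\lambda\;e^{-\lambda(iH+\epsilon M)},\qquad H=\begin{pmatrix}K&0\\0&-K\end{pmatrix},\tag{1.1}$$

where $M$ is independent of $\epsilon$ and may mix the two components. He computed $M$ for a thermal state in flat space, with two choices of time path, and for the 'in' vacuum of a suddenly expanding 1+1 dimensional Universe. From these examples he argued that the freedom in $M$ is that of an 'exponential of quadratic' (Gaussian) density matrix together with a time path [8,9]. No construction was given for a general spacetime or a general state.

Related ideas are now common in the second quantised theory. Infinitesimal friction and noise terms encode occupation numbers in flat space [10,11], and the $i\epsilon$ prescription has been examined in cosmology [12]. General Gaussian states can be imposed by boundary terms at an initial time [13]. On the first quantised side, the 'in' vacuum of a pair creating electromagnetic field has been treated by inserting a non-local vertex between in-out world line propagators [14]. To our knowledge the range of (1.1) has remained undetermined.

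In this paper we determine it. On any globally hyperbolic spacetime, a matrix $D$ is a limit of (1.1) if and only if it is a Green's function of $iH$ and $D+D^\dagger\ge0$. Every Gaussian state satisfies this condition. The regulator cannot in general be of the kind used in [8], which commutes with $K$: for a single oscillator we find that such regulators, if non-degenerate, give only states with $\langle aa\rangle=0$.

Our method is to surround a compact region by infinitely many thin shells. The regulator reads a wave in one shell and removes a fraction $\epsilon$ of it in the next. This damps the wave without reflecting it, as in a perfectly matched layer [15], and the reading is a smoothed form of the Calderón projector [16]. A second term, similar to the noise of [10], supplies the state. Because reading and writing take place in different shells, the regulated operator can be inverted exactly.

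Section 2 fixes the setting, treats regulators that commute with $K$, and states the result. Section 3 constructs the regulator. Section 4 writes it out for a closed expanding Universe, and section 5 discusses what has been obtained. The estimates are proved in two appendices.

## 2. Matrix propagators and their regulators.

### 2.1. The real time propagator.

Let $\mathcal M$ be a smooth, connected, globally hyperbolic spacetime of signature $+-\dots-$. Let $K=\Box+V$, with $V$ any smooth real function, for example $m^2+\xi R$. Test functions are smooth and compactly supported. Norms, inner products and adjoints refer to $L^2(\mathcal M)$, with one or two components as appropriate, and we identify operators with their kernels.

The retarded Green's function $G$ satisfies $KG=GK=1$ on test functions, and $G^\dagger$ is the advanced one [17]. A *bisolution* is a kernel annihilated by $K$ in each argument. A Gaussian state with zero mean field is fixed by its two point distribution

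$$W(x,y)=\langle\phi(x)\phi(y)\rangle=F-\tfrac i2(G-G^\dagger),$$

where $F$ is a real symmetric bisolution and $W\ge0$. Since $F$ is the average of $W$ and its complex conjugate, $F\ge0$. The closed time path propagator is

$$D=\begin{pmatrix}F-\frac i2(G+G^\dagger)&F+\frac i2(G-G^\dagger)\\[2pt] F-\frac i2(G-G^\dagger)&F+\frac i2(G+G^\dagger)\end{pmatrix}.\tag{2.1}$$

It satisfies

$$iH\,D=D\,iH=1,\qquad \mathrm{Re}\,\langle g,Dg\rangle\ge0\quad\text{for all test functions }g,\tag{2.2}$$

since its Hermitian part has $F$ in all four entries.

Other time paths also satisfy (2.2). Take a massive thermal field in flat space, with the return leg at $\mathrm{Im}\,t=-\sigma$, $0\le\sigma\le\beta$. The path of Niemi and Semenoff [18] is $\sigma=\beta/2$. The Hermitian part of $D(p)$ is $2\pi\delta(p^2-m^2)$ times a matrix with diagonal entries $\bar n+\frac12$ and off-diagonal entries $\sqrt{\bar n(\bar n+1)}\cosh[(\sigma-\beta/2)p_0]$, where $\bar n$ is the Bose distribution. This matrix is non-negative because $\bar n+\frac12=\sqrt{\bar n(\bar n+1)}\cosh(\beta p_0/2)$.

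We call a kernel *regular* if it and its adjoint map $H^q_{\rm comp}$ continuously to $H^{q+1}_{\rm loc}$ for $q=0,1,2,\dots$, where $H^q$ is the Sobolev space. Smooth kernels are regular. So are $G$ and the Feynman parametrices ([19], Theorem 6.5.3). A state is Hadamard when $iD_{11}$ is a Feynman parametrix. (This is the characterisation proved in four dimensions in [20]; we adopt it in any dimension.) Thus (2.1) is regular for every Hadamard state.

### 2.2. Regulators that act within the mass shell.

In [8] the regulator acts on each spatial mode separately, and within each eigenspace of $K$. Let us see what such a regulator can do for one mode in flat space, with $K=\partial_t^2+\omega^2$ and $\omega>0$.

The eigenvalue $s=\omega^2-p^2$ has the two eigenfunctions $e^{\mp ipt}$, so $M$ is a 4×4 matrix $M(s)$. Assume that it is bounded and continuous at $s=0$. Assume also that it is non-degenerate, in the sense that $J=\sigma_3M(0)$ has no eigenvalue on the imaginary axis. This holds for the thermal regulators of [8]. It also holds whenever $M(0)$ has positive definite Hermitian part, since $Jv=i\tau v$ with $\tau$ real implies $\mathrm{Re}\langle v,M(0)v\rangle=0$.

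The regulated propagator is $(is+\epsilon\sigma_3M(s))^{-1}\sigma_3$. Near $s=0$ its norm is at most $C/(|s|+\epsilon)$. Replacing $M(s)$ by $M(0)$ therefore changes it by at most $C\epsilon\|M(s)-M(0)\|/(|s|+\epsilon)^2$, whose integral tends to zero. Away from $s=0$ it tends uniformly to $-i\sigma_3/s$.

For a number $z$ off the imaginary axis,

$$(is+\epsilon z)^{-1}\to-i\,\mathrm{PV}\frac1s+\pi\,\mathrm{sgn}(\mathrm{Re}\,z)\,\delta(s).$$

Integrating against $(z-J)^{-1}$ around the spectrum of $J$ gives

$$D=-i\sigma_3\,\mathrm{PV}\frac1s+\pi\delta(s)\,Z,\qquad Z=\mathrm{sgn}(J)\,\sigma_3,$$

where $\mathrm{sgn}(J)$ is the matrix sign function. Whatever $M$ is, it follows that

$$(Z\sigma_3)^2=1.\tag{2.3}$$

Now take a Gaussian state with $\langle a^\dagger a\rangle=\bar n$ and $\langle aa\rangle=\nu$. In the basis $e^{\mp i\omega t}$, (2.1) has

$$Z=\begin{pmatrix}\Phi&\Phi-\kappa\\ \Phi+\kappa&\Phi\end{pmatrix},\qquad \Phi=\begin{pmatrix}1+2\bar n&2\nu\\2\nu^*&1+2\bar n\end{pmatrix},\qquad\kappa=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

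Each block of $(Z\sigma_3)^2-1$ is $\pm[\kappa,\Phi]$. So (2.3) holds if and only if $\nu=0$. In that case $M=\sigma_3Z\sigma_3$ works, and this is the closed time path regulator of [8].

Density matrices $e^{\alpha a^\dagger a^\dagger}e^{-\beta a^\dagger a}e^{\alpha^*aa}$ with $\alpha\ne0$ have $\nu\ne0$, and so are missed. To include them we give up the requirement that $M$ commute with $K$.

### 2.3. The general result.

By a *regulator* we shall now mean an operator $M$, independent of $\epsilon$, with the following properties.

1. $M$ and $M^\dagger$ map two-component test functions to test functions.
2. $\mathrm{Re}\langle g,Mg\rangle\ge\mu\|g\|^2$ for some $\mu>0$.
3. For small $\epsilon>0$, the closure of $-(iH+\epsilon M)$ on test functions generates a strongly continuous semigroup on $L^2$.

Property 3 says that the world line evolution is fixed by $H$ and $M$ alone, so that no state can be hidden in a choice of boundary conditions. By property 2 the semigroup has norm at most $e^{-\epsilon\mu\lambda}$. Hence (1.1) converges absolutely, to the inverse of the closure of $iH+\epsilon M$.

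**Theorem.** *Let $D$ be a 2×2 matrix of distributions on $\mathcal M\times\mathcal M$.*

*(a) There is a regulator with $\langle g',D_\epsilon g\rangle\to\langle g',Dg\rangle$ for all test functions $g,g'$ if and only if $D$ satisfies (2.2).*

*(b) Suppose (2.2) holds, and let $\mathcal O\subset\mathcal M$ be compact. There is an operator $M_\infty$, whose kernel vanishes when either argument is near $\mathcal O$, such that $M=\mu I+M_\infty$ is such a regulator for every $\mu>0$.*

*(c) If $D$ is also regular, $M_\infty$ can be chosen with two further properties. The error in (a) is $O(\epsilon^{1/2})$. For every $0<\epsilon\le\frac12$, the closure of $iH+\epsilon M_\infty$ has a bounded inverse whose kernel equals $D$ exactly near $\mathcal O\times\mathcal O$.*

The necessity of (2.2) is quickly seen. With $u=D_\epsilon g$ we have

$$\mathrm{Re}\langle g,D_\epsilon g\rangle=\mathrm{Re}\langle(iH+\epsilon M)u,u\rangle\ge0,$$

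and this survives the limit. We also have

$$\langle g',D_\epsilon(iH+\epsilon M)g\rangle=\langle g',g\rangle=\langle(-iH+\epsilon M^\dagger)g',D_\epsilon g\rangle .$$

Since $Mg$ and $M^\dagger g'$ are test functions, the terms with an explicit $\epsilon$ tend to zero, leaving the first part of (2.2). Positivity of this kind is familiar for Feynman propagators [19,21]. The substance of the theorem is the converse, to which we now turn.

## 3. Construction of the regulator.

### 3.1. Nested shells.

Assume (2.2). We pass to the Keldysh basis by conjugating with $(\sigma_1+\sigma_3)/\sqrt2$. Then $H=K\sigma_1$, and we write

$$D=D^0+B,\qquad D^0=-i\begin{pmatrix}0&G\\G^\dagger&0\end{pmatrix}.\tag{3.1}$$

The matrix $D^0$ is an anti-Hermitian Green's function of $iH$. So (2.2) says that each entry of $B$ is a bisolution and that $\mathrm{Re}\langle g,Bg\rangle\ge0$. For the propagator (2.1), $B=\mathrm{diag}(2F,0)$.

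We shall use regular matrix bisolutions $B_0,B_1,\dots$, with non-negative Hermitian parts, which converge to $B$ on test functions. If $D$ is regular we take $B_k=B$. Otherwise we take the smooth approximations of appendix B, each repeated as prescribed in appendix A.

Choose a smooth proper function $h$ on $\mathcal M$, bounded below, whose level sets have zero volume. A proper Morse function will do. Subtract a constant so that $h<1$ on $\mathcal O$. Let $1=h_1<h_2<\dots$ tend to infinity. Let $\chi$ be a smooth decreasing function, equal to $1$ below $\frac13$ and to $0$ above $\frac23$. Define

$$\psi_j=\chi\Big(\frac{h-h_j}{h_{j+1}-h_j}\Big)\quad(j\ge1),\qquad\psi_j=0\quad(j\le0),$$

$$c_j=[K,\psi_j],\qquad p_j=\psi_{j+1}-\psi_{j-1}.$$

The spacing of the $h_j$ plays no part in the algebra and is fixed in appendix A.

Each $c_j=-c_j^\dagger$ is a first order operator, supported in a compact subset of the shell $h_j<h<h_{j+1}$. The supports give

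$$\psi_j\psi_l=\psi_j\quad(j<l),\qquad c_j\psi_l=\psi_lc_j=\begin{cases}c_j&j<l,\\0&j>l,\end{cases}\qquad c_jp_l=\delta_{jl}c_j\quad(j-l\text{ even}).\tag{3.2}$$

The $p_j$ with even $j$ form a partition of unity, and so do those with odd $j$. Also $p_jp_l=0$ when $|j-l|\ge3$.

Let $g$ be a test function and $\varphi$ a smooth solution of $K\varphi=0$. Applying $GK=1$ to the test functions $\psi_jGg$ and $\psi_j\varphi$ gives

$$Gc_jGg=\psi_jGg-G\psi_jg,\qquad Gc_j\varphi=\psi_j\varphi.\tag{3.3}$$

The same relations hold for $G^\dagger$.

### 3.2. Damping without reflection.

From now on $0<\epsilon\le\frac12$ and $r=1-\epsilon$. Define

$$X=\sum_{m\ \rm even}c_m\,G\,(c_{m-1}+c_{m+1}),\tag{3.4}$$

$$G_\epsilon=\sum_{l\ \rm odd}\ \sum_{j\ \rm even}w_{lj}\;p_l\,G\,p_j,\qquad w_{lj}=r^{(|l-j|-1)/2}.\tag{3.5}$$

The operator $X$ reads in the odd shells and writes in the even ones. Its sum is locally finite, so it acts on all smooth functions and preserves test functions. We claim that for every test function $g$

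$$(K+\epsilon X)\,G_\epsilon g=g.\tag{3.6}$$

For odd $l$ put $g_l=\sum_{j\ \rm even}w_{lj}p_jg$, so that $G_\epsilon g=\sum_lp_lGg_l$. Split $g_l=g_l^<+g_l^>$ into the terms with $j<l$ and $j>l$. Since $[K,p_l]=c_{l+1}-c_{l-1}$,

$$KG_\epsilon g=\sum_{l\ \rm odd}p_lg_l+\sum_{m\ \rm even}c_mG\,(g_{m-1}-g_{m+1}).$$

In the first sum only $j=l\pm1$ contribute. These have weight $1$, so the sum is $g$. In the second, $w_{m-1,j}-w_{m+1,j}$ equals $\epsilon w_{m-1,j}$ for $j<m$, zero for $j=m$, and $-\epsilon w_{m+1,j}$ for $j>m$. Hence

$$KG_\epsilon g=g+\epsilon\sum_{m\ \rm even}c_mG\,(g^<_{m-1}-g^>_{m+1}).\tag{3.7}$$

Next we note that $\psi_lg_l=g_l^<$. For the terms with $|j-l|\ge3$ this follows directly from (3.2). The two remaining terms have equal weight, and

$$\psi_l(p_{l-1}+p_{l+1})=\psi_l(\psi_{l+2}-\psi_{l-2})=p_{l-1}.$$

By (3.2) and (3.3), for odd $l$,

$$Gc_lG_\epsilon g=Gc_lGg_l=\psi_lGg_l-Gg_l^<.$$

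Apply $c_m$ to this. For $l=m-1$ the result is $-c_mGg^<_{m-1}$, and for $l=m+1$ it is $c_mGg^>_{m+1}$. Thus $\epsilon XG_\epsilon g$ cancels the last term of (3.7), which proves (3.6).

We also need the response to a source in a single shell. Define the compactly supported functions

$$\gamma_j=\sum_{\alpha\ge0}r^\alpha\,p_{j-1-2\alpha}.$$

For even $m$ and $K\varphi=0$,

$$K(\gamma_m\varphi)=\sum_{\alpha\ge0}r^\alpha(c_{m-2\alpha}-c_{m-2\alpha-2})\varphi=c_m\varphi-\epsilon\sum_{\alpha\ge0}r^\alpha c_{m-2\alpha-2}\varphi .$$

By (3.2) and (3.3),

$$X(\gamma_m\varphi)=\sum_{\alpha\ge0}r^\alpha(c_{m-2\alpha-2}+c_{m-2\alpha})\,\psi_{m-1-2\alpha}\varphi=\sum_{\alpha\ge0}r^\alpha c_{m-2\alpha-2}\varphi .$$

Therefore

$$(K+\epsilon X)(\gamma_m\varphi)=c_m\varphi\qquad(m\text{ even}).\tag{3.8}$$

The adjoints $X^\dagger$ and $G_\epsilon^\dagger$ are given by (3.4) and (3.5) with $G$ replaced by $G^\dagger$ and with even and odd exchanged. The same computations give

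$$(K+\epsilon X^\dagger)G_\epsilon^\dagger g=g,\qquad(K+\epsilon X^\dagger)(\gamma_l\varphi)=c_l\varphi\qquad(l\text{ odd}).\tag{3.9}$$

### 3.3. Supplying the state.

For $k\ge0$ define

$$S_k=i\begin{pmatrix}0&c_{2k+1}+c_{2k-1}\\c_{2k+2}+c_{2k}&0\end{pmatrix},\qquad\Theta_k=\begin{pmatrix}\gamma_{2k+2}+\gamma_{2k}&0\\0&\gamma_{2k+1}+\gamma_{2k-1}\end{pmatrix}.$$

The operator of the theorem is

$$M_\infty=i\begin{pmatrix}0&X^\dagger\\X&0\end{pmatrix}+N,\qquad N=\frac12\sum_{k\ge0}S_kB_kS_k^\dagger.\tag{3.10}$$

It does not depend on $\epsilon$, and its kernel vanishes near $\mathcal O$. The sums are locally finite, so $M_\infty$ and its adjoint preserve test functions. The first term is anti-Hermitian and each $B_k$ has non-negative Hermitian part, so $\mathrm{Re}\langle g,M_\infty g\rangle\ge0$. Thus $\mu I+M_\infty$ has properties 1 and 2.

Put $L=iH+\epsilon M_\infty$ and

$$R_\epsilon=R^0_\epsilon+\frac\epsilon2\sum_{k\ge0}\Theta_kB_k\Theta_k,\qquad R_\epsilon^0=-i\begin{pmatrix}0&G_\epsilon\\G_\epsilon^\dagger&0\end{pmatrix}.\tag{3.11}$$

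Appendix A shows that the shells can be chosen, independently of $\epsilon$, so that the following hold for every test function $g$.

- **(E1)** $R_\epsilon$ is bounded on $L^2$, and the series for $R_\epsilon g$ converges with all derivatives on compact sets.
- **(E2)** $\|R_\epsilon g\|+\|R_\epsilon^\dagger g\|\le C_g\,\epsilon^{-1/4}$.
- **(E3)** For fixed $\epsilon$, $\|[L,\psi_j]R_\epsilon g\|\to0$ along a sequence $j\to\infty$.

We now show that

$$LR_\epsilon g=g\tag{3.12}$$

as an identity between smooth functions. Write $L=L^0+\epsilon N$, where $L^0$ is anti-Hermitian. Equations (3.6), (3.8) and (3.9) say that

$$L^0R^0_\epsilon g=g,\qquad L^0\Theta_k\varphi=S_k\varphi\tag{3.13}$$

for every smooth two-component solution $\varphi$. Since $\Theta_k\varphi$ has compact support,

$$\langle S_k\varphi,R_\epsilon^0g\rangle=-\langle\Theta_k\varphi,L^0R_\epsilon^0g\rangle=-\langle\varphi,\Theta_kg\rangle .$$

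Taking $\varphi=B_k^\dagger g'$, with $g'$ an arbitrary test function, gives

$$B_kS_k^\dagger R^0_\epsilon g=-B_k\Theta_kg.\tag{3.14}$$

The operator $S_k^\dagger$ reads the first component in odd shells and the second in even shells. There the corresponding entries of any $\Theta_{k'}$ are constant. So each component of $S_k^\dagger\Theta_{k'}\varphi$ is a linear combination of terms $c_j\varphi^a=K(\psi_j\varphi^a)$. A bisolution annihilates these, and hence

$$N\Theta_{k'}\varphi=0.\tag{3.15}$$

Each $B_k\Theta_kg$ is a smooth solution. Using (3.13), (3.14) and (3.15) we find

$$LR_\epsilon g=g+\frac\epsilon2\sum_kS_kB_k\Theta_kg-\frac\epsilon2\sum_kS_kB_k\Theta_kg=g .$$

### 3.4. The world line evolution.

Let $\bar L$ be the closure of $L$ on test functions, and let $u=R_\epsilon g$. By (E1) the $\psi_ju$ are test functions which tend to $u$ in $L^2$. By (3.12) and (E3),

$$L\psi_ju=\psi_jg+[L,\psi_j]u\to g$$

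along a sequence. So $u$ is in the domain of $\bar L$, and $\bar Lu=g$. Since $R_\epsilon$ is bounded and $\bar L$ is closed, $\bar LR_\epsilon=1$ on all of $L^2$.

Suppose $\bar Lv=0$. For any $v'$ in the domain and any complex $z$ we have $\mathrm{Re}\langle v+zv',z\bar Lv'\rangle\ge0$. Taking $z$ small gives $\langle v,\bar Lv'\rangle=0$. As $\bar L$ is onto, $v=0$. Thus

$$\bar L^{-1}=R_\epsilon .$$

It follows that $\bar L+z=(1+zR_\epsilon)\bar L$ is onto for small $z>0$.

The Lumer–Phillips theorem [22] states that if a densely defined operator $A$ has $\mathrm{Re}\langle v,Av\rangle\ge0$, and $A+z$ is onto for some $z>0$, then $-A$ generates a contraction semigroup. Applying it to $\bar L$ and adding the constant $\epsilon\mu$, we obtain property 3. So $\mu I+M_\infty$ is a regulator, and

$$D_\epsilon=(\bar L+\epsilon\mu)^{-1}.$$

### 3.5. Removing the regulator.

Consider first the region $h<1$, which contains $\mathcal O$. There $p_0=p_1=1$ and the other $p_j$ vanish. With both arguments in this region, $G_\epsilon=G$. Also $\Theta_k=\tau_kI$ there, where $\tau_0=1$ and $\tau_k=(1+r)r^{k-1}$ for $k\ge1$. So

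$$R_\epsilon=D^0+\sum_k\pi_kB_k,\qquad\pi_k=\frac\epsilon2\,\tau_k^2,$$

and

$$\sum_k\pi_k=\frac\epsilon2\Big(1+\frac{(1+r)^2}{1-r^2}\Big)=1 .$$

When $B_k=B$ this gives $R_\epsilon=D$ near $\mathcal O\times\mathcal O$, as asserted in (c).

Now let $g,g'$ be arbitrary test functions. Only finitely many weights $w_{lj}$ enter $\langle g',R^0_\epsilon g\rangle$, and each is $1+O(\epsilon)$. This matrix element is therefore $\langle g',D^0g\rangle+O(\epsilon)$.

For all $k$ beyond some $k_0$ fixed by the supports, $\Theta_kg=\tau_k\Lambda g$ and $\Theta_kg'=\tau_k\Lambda g'$, where

$$\Lambda=\sum_{\alpha\ge0}r^{-\alpha}\,\mathrm{diag}(p_{2\alpha+1},p_{2\alpha}).$$

The terms with $k\le k_0$ contribute $O(\epsilon)$. The difference $\Lambda g-g$ is a finite combination of fixed test functions with coefficients $O(\epsilon)$, and the matrix elements of $B_k$ between fixed test functions are bounded in $k$. Hence

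$$\langle g',R_\epsilon g\rangle=\langle g',D^0g\rangle+\sum_k\pi_k\langle g',B_kg\rangle+O(\epsilon).\tag{3.16}$$

The $\pi_k$ are positive and sum to one, and each tends to zero with $\epsilon$. So (3.16) tends to $\langle g',Dg\rangle$. The error is $O(\epsilon)$ when $B_k=B$.

It remains to include $\mu$. With $z=\epsilon\mu$, the resolvent identity gives

$$D_\epsilon-R_\epsilon=-z\,R_\epsilon\big[1-z(\bar L+z)^{-1}\big]R_\epsilon .$$

The bracket has norm at most $2$. By (E2),

$$|\langle g',(D_\epsilon-R_\epsilon)g\rangle|\le2\epsilon\mu\,\|R_\epsilon^\dagger g'\|\,\|R_\epsilon g\|=O(\epsilon^{1/2}).$$

The shells are so closely spaced that they absorb a wave before the uniform damping $\epsilon\mu$ has had an effect. This completes the proof of the theorem.

## 4. A curved space example: a closed expanding Universe.

Take

$$ds^2=dt^2-a(t)^2d\Omega_3^2,\qquad-\infty<t<\infty,$$

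with any smooth $a(t)>0$ and $V=m^2$. We may choose $h=t^2-t_0^2$. Each shell is then a pair of thin time slabs, one in the past and one in the future, and

$$c_j=2\dot\psi_j\,\partial_t+\ddot\psi_j+3\frac{\dot a}{a}\dot\psi_j .$$

The construction respects rotations, so we work in one real spherical harmonic. Let $f(t)$ be a mode function with $ia^3(f^*\dot f-f\dot f^*)=1$. Then

$$G(t,t')=i\theta(t-t')\,[f(t)f^*(t')-f^*(t)f(t')],$$

and $X$ is given by (3.4). It is the same for all states.

Consider a Gaussian Hadamard state which does not correlate different harmonics. Let it have occupation number $\bar n$ and anomalous average $\nu$ with respect to $f$. Put $y_k=(c_{2k}+c_{2k+2})f$. Since $B=\mathrm{diag}(2F,0)$, the only non-zero entry of $N$ is

$$N_{22}=\sum_{k\ge0}\Big[(\bar n+\tfrac12)\big(|y_k\rangle\langle y_k|+|y_k^*\rangle\langle y_k^*|\big)+\nu\,|y_k\rangle\langle y_k^*|+\nu^*|y_k^*\rangle\langle y_k|\Big].$$

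Returning to the basis of (1.1), the regulator is

$$M=\mu I+\frac i2\begin{pmatrix}X+X^\dagger&X-X^\dagger\\X^\dagger-X&-X-X^\dagger\end{pmatrix}+\frac{N_{22}}2\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.\tag{4.1}$$

The squeezing $\nu$, which was excluded in section 2.2, enters on the same footing as $\bar n$. No 'in' or 'out' region is needed, and no Bogoliubov coefficient appears.

For $a=\cosh t$, with the Bunch–Davies modes and $\bar n=\nu=0$, (4.1) gives the Bunch–Davies matrix propagator on de Sitter space. The first term of (4.1) alone does not give it [5], although the two regulators agree throughout $|t|\le t_0$ and $t_0$ can be as large as we please.

The theorem applies equally to a Universe of finite duration, such as the flat slab $0<t<1$ with toroidal sections, where we take $h$ to diverge at both ends. Here every regulator must be unbounded. Indeed, if a bounded $M$ had property 3, then by bounded perturbation the closure of $-iH$ would generate a semigroup, and one deficiency index of $H$ would vanish. But each deficiency index of $H=K\oplus(-K)$ is the sum of the two indices of $K$. On the slab these are non-zero, since the spatially constant solutions of $Ku=\pm iu$ are square integrable. The same argument applies whenever $K$ is not essentially self-adjoint.

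## 5. Discussion.

We have shown that the first quantised amplitude (1.1) can describe every Gaussian state on every globally hyperbolic spacetime, and that its full range is given by (2.2). This establishes the representation proposed in [8], with two amendments.

The first is that the regulator must be allowed to connect different eigenvalues of $K$. The second is that the freedom in $M$ is larger than that of a quantum state. For a matrix of the form (2.1), condition (2.2) requires only $F\ge0$, as for a classical ensemble. It allows $F=0$, which violates the uncertainty relation. The quantum condition $D_{21}\ge0$ does not follow from the existence of the world line integral, and must be imposed separately.

It was observed in [8] that only infinitely long world lines feel the regulator. Part (b) of the theorem is a counterpart in spacetime: all information about the state can be placed outside any given compact region. By part (c), for a Hadamard state the operator $M_\infty$ alone gives the exact propagator in that region at finite $\epsilon$. Diagrams whose vertices and external points lie there then need no limit $\epsilon\to0$.

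Global hyperbolicity was used only to supply $G$ and in appendix B. For regular $D$, the theorem therefore holds on any non-compact spacetime on which $K$ has a regular two-sided Green's function.

The result has limitations. The regulator is non-local and far from unique. It is built from $G$ and from the state, so it represents a propagator and is not a way of computing one. We have defined the sum over paths by its evolution operator and have not studied time slicing. We have also not touched the application to strings which motivated [8], where one would have to find which regulators are compatible with world sheet conformal invariance.

## Appendix A. Choice of the shells, and proof of (E1)–(E3).

**The spacing.** Let $B^{(n)}=B$ if $D$ is regular. Otherwise let $B^{(n)}$ be the sequence of appendix B. Let $\mathcal Q_n$ consist of $G,B^{(1)},\dots,B^{(n)}$ and their adjoints, and put $U_n=\{h<n+2\}$. Write $\|\cdot\|_{q,Y}$ for the Sobolev norm of order $q$ over $Y$, with derivatives measured in a fixed Riemannian metric.

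By regularity, and since $U_n$ has compact closure, there are non-decreasing constants $\Gamma_n\ge1$ such that

$$\|Qg\|_{q+1,U_n}\le\Gamma_n\|g\|_{q,U_n}\qquad(Q\in\mathcal Q_n,\quad 0\le q\le n,\quad \mathrm{supp}\,g\subset U_n),\tag{A.1}$$

$$\|[K,\psi]u\|_{0,Y}\le\Gamma_n\delta^{-2}\|u\|_{1,Y},\qquad\|\psi u\|_{1,Y}\le\Gamma_n\delta^{-1}\|u\|_{1,Y}.\tag{A.2}$$

In (A.2), $Y$ is any open subset of $U_n$, and $\psi=\chi((h-h_0)/\delta)$ with any $h_0$ and any $0<\delta\le1$. These constants are fixed before the shells are chosen.

Now choose non-decreasing integers $d_n\ge100+\Gamma_{n+1}^4$ such that

$$\|1_Y\,Q\,1_{U_{n+1}}\|\le1\qquad(Q\in\mathcal Q_{n+1})\tag{A.3}$$

whenever $Y\subset U_{n+1}$ is a set on which $h$ varies by at most $3/d_n$. To see that this is possible, note that $1_{U_{n+1}}Q1_{U_{n+1}}$ is compact by Rellich's theorem. The members of a compact subset of $L^2$ have uniformly small norm on sets of small volume. Finally, the volume of $Y$ is uniformly small for large $d_n$, because the level sets of $h$ have zero volume.

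For each $n\ge1$ divide $[n,n+1]$ into $d_n$ equal parts, and let the $h_j$ be the division points. Let $n(j)$ be the integer part of $h_j$, with $n(0)=1$. We call the indices $j\ge1$ with $n(j)=n$ the $n$th block, and we set $B_k=B^{(n(2k+1))}$.

If $n(j)=n\ge2$ then $j>d_{n-1}\ge\Gamma_n^4$. So for all $j\ge0$,

$$\Gamma_{n(j)}\le\Gamma_1(j+1)^{1/4}.\tag{A.4}$$

We also have

$$\|p_l\,Q\,p_{l'}\|\le\Gamma_1(1+j-l)\qquad(0\le l,l'\le j,\quad Q\in\mathcal Q_{n(j)}).\tag{A.5}$$

To prove this put $n=n(j)$. Both $p_l$ and $p_{l'}$ are supported in $U_n$. If $l\ge2$ and $n(l-1)\ge n-1$, then (A.3), used at level $n(l-1)$, bounds the norm by $1$. Otherwise we bound it by $\Gamma_n$, using (A.1). In that case either $n=1$, or the whole of block $n-1$ lies between $l$ and $j$, so that $j-l\ge d_{n-1}\ge\Gamma_n$.

**Proof of (E1).** Let $x_j$ and $x_j'$ be the $L^2$ norms of $g$ and $g'$ over $\mathrm{supp}\,p_j$. A point lies in at most three of these supports, so $\sum x_j^2\le3\|g\|^2$, and likewise for $g'$. Applying (A.5) to $G$ and $G^\dagger$ gives

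$$|\langle g',G_\epsilon g\rangle|\le\Gamma_1\sum_{l,j}(1+|l-j|)\,r^{(|l-j|-1)/2}\,x'_l\,x_j .$$

Convolution with a summable sequence is bounded on $\ell^2$, so $G_\epsilon$ is bounded.

Next, $\Theta_k=\sum_{l\le2k+1}A_{kl}p_l$ with constant diagonal matrices satisfying $\|A_{kl}\|\le3r^{k-l/2}$. Using (A.5) with $j=2k+1$,

$$\sum_k|\langle g',\Theta_kB_k\Theta_kg\rangle|\le9\Gamma_1\sum_k\Big(\sum_{l\le2k+1}(2k+2-l)\,r^{k-l/2}x'_l\Big)\Big(\sum_{l\le2k+1}r^{k-l/2}x_l\Big).$$

Each bracket is again such a convolution. The Cauchy–Schwarz inequality in $k$ shows that $R_\epsilon$ is bounded.

Now fix a test function $g$, and let $C$ denote constants independent of $k$ and $\epsilon$. On a fixed compact set only finitely many $p_l$ are non-zero, so $\Theta_k$ and each of its derivatives are bounded there by $Cr^k$. By (A.1) and (A.4), for each fixed $q$,

$$\|B_k\Theta_kg\|_{q+1,U_{n(2k+1)}}\le C(k+1)^{1/4}r^k\qquad\text{when }n(2k+1)\ge q.\tag{A.6}$$

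This gives convergence in every local Sobolev norm, and hence with all derivatives.

**Proof of (E2).** The matrix $\Theta_k$ is bounded by $2$ and supported in $U_{n(2k+1)}$. By (A.6), the second term of (3.11) applied to $g$ has norm at most

$$C\epsilon\sum_k(k+1)^{1/4}r^k=O(\epsilon^{-1/4}).$$

For the first term we sum by parts:

$$G_\epsilon g=\sum_{j\ \rm even}\ \sum_{m\ \rm even}(w_{m-1,j}-w_{m+1,j})\,\psi_mGp_jg .$$

Only finitely many $j$ occur. For these the coefficient is at most $C\epsilon r^{m/2}$ in modulus, and $\|\psi_mGp_jg\|\le C(m+1)^{1/4}$ by (A.1) and (A.4). The sum is again $O(\epsilon^{-1/4})$. The same arguments apply to $G_\epsilon^\dagger$ and $B_k^\dagger$.

**Proof of (E3).** Take $n$ large, and let $j$ be a middle index of block $n$, so that $\Gamma_n^4\le d_n\le2j$. Put $Y=\{h_{j-10}<h<h_{j+10}\}$ and $u=R_\epsilon g$. Constants may now depend on $\epsilon$ and $g$, but not on $n$.

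The entries of $M_\infty$ are sums of terms $c_lQc_{l'}$ with $|l-l'|\le3$, and a bounded number of terms occur for each $l$. By (3.2), such a term commutes with $\psi_j$ if $l,l'<j$ or if $l,l'>j$. So $[L,\psi_j]$ consists of $ic_j\sigma_1$ and a bounded number of commutators $[c_lQc_{l'},\psi_j]$. In these the shells $l,l'$ lie in $Y$, and $Q$ is an entry of a member of $\mathcal Q_n$. By (A.1) and (A.2),

$$\|[L,\psi_j]u\|\le C\,\Gamma_n^4d_n^5\,\|u\|_{1,Y}\le Cj^6\|u\|_{1,Y}.$$

On $Y$ only the $p_l$ with $|l-j|\le12$ are non-zero, and $\Theta_k$ vanishes unless $2k\ge j-13$. Using (A.1), (A.2) and (A.6) in (3.5) and (3.11),

$$\|u\|_{1,Y}\le C\,\Gamma_nd_n\Big(\Gamma_n\,r^{j/2}+\sum_{2k\ge j-13}(k+1)^{1/4}r^k\Big)\le Cj^2r^{j/2}.$$

Thus $\|[L,\psi_j]u\|\le Cj^8r^{j/2}$, which tends to zero as $n\to\infty$.

## Appendix B. Smoothing a bisolution.

Let $B$ be a matrix of distributional bisolutions with non-negative Hermitian part. We construct smooth matrices $B^{(n)}\to B$ with the same two properties.

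We use the following standard facts ([17], sections 3.2–3.4). The Cauchy problem on a smooth spacelike Cauchy surface $\Sigma$ is well posed, with smooth dependence on the data. For a test function $g$, the solution $(G-G^\dagger)g$ has compactly supported Cauchy data, which we call $\rho g$. Finally, $\rho g=0$ if and only if $g=Kg_1$ for some test function $g_1$.

Let $\zeta$ be smooth, equal to $0$ in the past of one Cauchy surface and to $1$ in the future of a later one. For smooth compactly supported data $v$, with solution $\varphi_v$, put $\iota v=K(\zeta\varphi_v)$. This is a test function depending continuously on $v$. Since $G\iota v=\zeta\varphi_v$ and $G^\dagger\iota v=(\zeta-1)\varphi_v$, we have $\rho\,\iota v=v$. Hence $g-\iota\rho g$ is of the form $Kg_1$, and $B$ does not distinguish $g$ from $\iota\rho g$ in either argument.

Let $J_n$ be operators on $\Sigma$ with smooth compactly supported kernels, such that $J_nv\to v$ in the topology of test functions for every $v$. They are obtained by cutting off and mollifying in charts. Define

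$$P_n=\iota J_n\rho,\qquad\langle g',B^{(n)}g\rangle=\langle P_ng',BP_ng\rangle .$$

The Hermitian part of $B^{(n)}$ is non-negative, and $B^{(n)}$ is a bisolution because $\rho K=0$. Since $P_ng\to\iota\rho g$ as test functions, $B^{(n)}\to B$.

By Green's identity, each component of $(J_n\rho g)(z)$ is the integral of $g$ against a smooth solution, which depends smoothly on $z\in\Sigma$ and vanishes for $z$ outside a compact set. So $y\mapsto P_n\delta_y$ is a smooth family of test functions with supports in a fixed compact set. It follows that $B^{(n)}(x,y)=\langle P_n\delta_x,BP_n\delta_y\rangle$ is smooth.
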